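# Generalized macroscopic Schrödinger equation without the velocity-field hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** In scale relativity, the Schrödinger equation is obtained by writing Newton's equation with a complex time derivative. The derivation assumes that the mean velocities are fields, i.e., functions of the present position, and that these fields are gradients. The second assumption is known to be redundant for a class of Markov diffusions. We address the first, and let the velocities depend arbitrarily on the trajectory. We prove that a solution is Markovian if and only if it obeys the equation of motion whatever the time at which observation starts. Under an exponential moment bound, two starting times are enough, and so is one if the velocity has a nondegenerate fluctuation at the final time. When the density is smooth and positive, the Schrödinger equation follows. An explicit free motion with memory shows that the nondegeneracy condition cannot be dropped.

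## 1. Introduction: the velocity-field hypothesis in scale relativity

Scale relativity (Nottale, 1993) describes a chaotic system, over times much longer than its Lyapunov time, by a family of curves of fractal dimension 2. Célérier and Nottale (2004) transform the equation of dynamics for such a family into

$$\mathcal D^2\Delta\psi+i\mathcal D\,\partial_t\psi=\frac{\Phi}{2m}\,\psi . \tag{1}$$

Their first step replaces the velocity by a field $v[x(t),t]$. This is an additional hypothesis. Two trajectories which reach the same point with different histories may well have different mean velocities there, and excluding this amounts to assuming the Markov property.

The same hypothesis is made in stochastic mechanics (Nelson, 1966) and in the rigorous derivation of Eq. (1) from the complex Newton equation (Cresson and Darses, 2007). The closest result to ours is that of Darses and Nourdin (2007). For Markov diffusions whose drift is a time-independent field with bounded derivatives, and under regularity conditions on the density, they showed that the equation forces the drift to be a gradient. Nelson (1985) asked for a stochastic mechanics of general, non-Markovian diffusions. Such processes do solve a Newton law in the theory of reciprocal diffusions (Krener, 1988; Thieullen, 1993; Levy and Krener, 1996), but that theory uses a different acceleration.

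We give here conditions under which the complex Newton equation itself produces the velocity field (Theorem 1). We show by an example that some condition is needed (Theorem 2). We then obtain Eq. (1) without assuming a field, a gradient or a potential force (Theorem 3). The main tool is an exact formula which expresses the memory of the motion as the virial of a difference of accelerations.

## 2. Dynamics with memory

We retain the three conditions of Célérier and Nottale in the following form.

(1) *A family of trajectories.* It is the law of a continuous process $X_t\in\mathbb R^n$, $0\le t\le T$, with $\mathbb E|X_0|^2<\infty$. We write $X_{[s,t]}$ for a segment of the path. The past $\mathcal P_t$ and the future $\mathcal F_t$ are the completed $\sigma$-fields generated by $X_{[0,t]}$ and $X_{[t,T]}$. The norm of $L^2(\mathbb P)$ is $\|\cdot\|$.

(2) *Fractal dimension 2.* For a constant $\mathcal D>0$ and a $\mathcal P_t$-Brownian motion $W$,

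$$dX_t=v_+(t)\,dt+\sqrt{2\mathcal D}\,dW_t . \tag{2}$$

The velocity $v_+(t)$ is any $\mathcal P_t$-measurable functional which is continuous in $t\in[0,T]$ for the norm $\|\cdot\|$.

(3) *Doubling of the velocity.* The reversed process $X_{T-t}$ also satisfies condition (2), with a velocity written $-v_-(T-t)$. Thus $v_-(t)$ is $\mathcal F_t$-measurable.

We call such a process a *fractal motion*. Each velocity splits into a field and a memory term:

$$v_\pm(t)=\bar v_\pm(t,X_t)+y_\pm(t),\qquad \bar v_\pm(t,x)=\mathbb E[v_\pm(t)\mid X_t=x]. \tag{3}$$

We set $V=(\bar v_++\bar v_-)/2$ and $U=(\bar v_+-\bar v_-)/2$, and denote the law of $X_t$ by $\rho$. The velocity-field hypothesis is the statement $y_\pm=0$.

### 2.1 Covariant derivative operator

We use the mean derivatives of Nelson (1967) in integrated form. Let $Y$ be an $L^2$-continuous process. Its derivatives $d_+Y$ and $d_-Y$, when they exist, are the processes in $L^2(dt\times\mathbb P)$, adapted to the past and to the future respectively, such that for all $t<t'$

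$$\mathbb E\Big[Y_{t'}-Y_t-\int_t^{t'}d_+Y\,dr\,\Big|\,\mathcal P_t\Big]=0,\qquad \mathbb E\Big[Y_{t'}-Y_t-\int_t^{t'}d_-Y\,dr\,\Big|\,\mathcal F_{t'}\Big]=0. \tag{4}$$

In particular $d_\pm X=v_\pm$. The complex derivative and the complex velocity are

$$\frac{\hat d}{dt}=\frac{d_++d_-}{2}-i\,\frac{d_+-d_-}{2},\qquad \mathcal V=\frac{\hat d}{dt}X .$$

Let $F(t,x)$ be a real Borel force per unit mass. We say that $X$ solves the equation of dynamics

$$\frac{\hat d}{dt}\mathcal V=F(t,X_t) \tag{5}$$

if the four derivatives $d_\pm v_\pm$, $d_\pm v_\mp$ exist and Eq. (5) holds for almost every $t$. Its real and imaginary parts read

$$\gamma:=\tfrac12(d_+v_-+d_-v_+)=F(t,X_t),\qquad d_+v_+=d_-v_- . \tag{6}$$

The real part is Nelson's law. Both equations are invariant under time reversal.

We need Nelson's product rule. If $Y$ is adapted to the future, $Y'$ is adapted to the past, and $d_+Y$, $d_-Y'$ exist, then

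$$\frac{d}{dt}\mathbb E[YY']=\mathbb E[(d_+Y)\,Y'+Y\,d_-Y'] . \tag{7}$$

To see this, write the increment of $YY'$ as $(Y_{t'}-Y_t)Y'_t+Y_{t'}(Y'_{t'}-Y'_t)$, apply Eq. (4), and sum over finer and finer partitions.

For a test function $\varphi(t,x)$, Itô's formula gives $d_\pm\varphi=\partial_t\varphi+v_\pm\cdot\nabla\varphi\pm\mathcal D\Delta\varphi$. The usual kinematic relations hold as distributions, without any Markov property (Föllmer, 1986):

$$\partial_t\rho+\operatorname{div}(\rho V)=0,\qquad \rho U=\mathcal D\nabla\rho . \tag{8}$$

**Lemma 1.** *If $d_+v_-$ and $d_-v_+$ exist, then*

$$\partial_t(\rho V)+\operatorname{div}\big[\rho\,(V\otimes V+U\otimes U+\Pi)\big]-\mathcal D\Delta(\rho U)=\rho\,\bar\gamma , \tag{9}$$

*where $\bar\gamma=\mathbb E[\gamma\mid X_t=x]$ and $\Pi=\frac12\mathbb E[y_+\otimes y_++y_-\otimes y_-\mid X_t=x]$.*

*Proof.* Apply Eq. (7) to the pairs $(v_-,\varphi)$ and $(\varphi,v_+)$, average, and integrate in time. This gives

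$$\int\mathbb E\Big[\gamma\varphi+\frac{v_++v_-}{2}\,\partial_t\varphi+\frac{v_+\otimes v_++v_-\otimes v_-}{2}\,\nabla\varphi+\mathcal D\,\frac{v_+-v_-}{2}\,\Delta\varphi\Big]dt=0 .$$

Conditioning on $X_t$ yields Eq. (9). ∎

Memory therefore acts as a nonnegative pressure, like a Reynolds stress. With $\Pi=0$ and $\bar\gamma=F$, Eq. (9) is the *Madelung equation*, i.e., the momentum balance of a Schrödinger wave.

We shall extract the trace of this pressure by a virial argument. Suppose that $\operatorname{div}(\rho B)=\rho b$, where $B$ and $|x||b|$ are integrable for $\rho\,dt$. Test this relation with $\theta(t)\chi(x/R)\,x$, where $\chi$ is a cutoff equal to 1 near the origin, and let $R\to\infty$. For almost every $t$ we obtain

$$\mathbb E\operatorname{tr}B(t,X_t)=-\mathbb E[X_t\cdot b(t,X_t)] . \tag{10}$$

### 2.2 Covariance under a change of observation window

An observer who starts recording at time $s$ has the same future but a shorter past. This observer finds the same $v_-$ and the forward velocity

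$$v_+^s(t)=\mathbb E[v_+(t)\mid X_{[s,t]}] .$$

We say that $X$ solves Eq. (5) *on the window* $[s,T]$ if its restriction to $[s,T]$ is a fractal motion which solves Eq. (5) with respect to its own past and future. Quantities measured on this window carry a superscript $s$.

We measure memory by the conditional mutual information $I(s,u)$ between $X_{[0,s]}$ and $X_{[s,u]}$ given $X_s$. It is the mean relative entropy of the law of one segment given the other, with respect to its law given $X_s$. It vanishes exactly when the two segments are independent given $X_s$.

**Lemma 2.** *For $s<u$,*

$$I(s,u)=\frac1{4\mathcal D}\int_s^u\|v_+-v_+^s\|^2\,dt\;\le\;\frac1{4\mathcal D}\int_s^u\|y_+\|^2\,dt . \tag{11}$$

*If $I(s,u)=0$, then $y_+(s)=0$.*

*Proof.* Let $H[s,u]$ be the entropy of the law of $X_{[s,u]}$ relative to Brownian motion with generator $\mathcal D\Delta$ and the same initial law. This entropy equals $(4\mathcal D)^{-1}$ times the mean energy of the drift in the natural filtration (Föllmer, 1986; see also Léonard, 2012). Hence

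$$H[s,u]=\frac1{4\mathcal D}\int_s^u\|v_+^s\|^2dt .$$

The chain rule for entropy gives $H[0,u]=H[0,s]+H[s,u]+I(s,u)$. Since $v_+^s$ is an orthogonal projection of $v_+$, the equality in Eq. (11) follows. The inequality holds because $\bar v_+$ is the projection on a smaller space.

Finally, $v_+(s)$ is the $L^2$ limit of $\mathbb E[X_t-X_s\mid\mathcal P_s]/(t-s)$ as $t\downarrow s$. If $I(s,u)=0$, these quotients are functions of $X_s$. ∎

Thus $X$ is Markovian if and only if $y_+=0$ on $(0,T)$. By time reversal, this is also equivalent to $y_-=0$ on $(0,T)$.

**Proposition 1.** *Suppose that $X$ is a fractal motion on both $[0,T]$ and $[s,T]$, and that the mixed derivatives exist on both windows. Then*

$$I(s,T)=\frac1{2\mathcal D}\int_s^T\mathbb E\big[X_t\cdot(\gamma^s-\gamma)\big]\,dt . \tag{12}$$

*Proof.* The fields $\rho$, $V$, $U$ are the same on both windows. Subtracting the two versions of Eq. (9) gives

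$$\operatorname{div}[\rho(\Pi-\Pi^s)]=\rho(\bar\gamma-\bar\gamma^s).$$

Moreover

$$\mathbb E\operatorname{tr}(\Pi-\Pi^s)=\tfrac12\big(\|y_+\|^2-\|y_+^s\|^2\big)=\tfrac12\|v_+-v_+^s\|^2 .$$

Eqs. (10) and (11) complete the proof. ∎

### 2.3 Emergence of the velocity field

For a solution of Eq. (5), the process $M_t=v_+(t)-\int_0^td_+v_+\,dr$ is a square-integrable martingale. We call the solution *tame* if, for some $\varepsilon>0$,

$$\sup_t\mathbb E\,e^{\varepsilon w(t)}<\infty,\qquad w(t)=|y_+(t)|^2+\mathbb E\big[|M_T-M_t|^2\mid\mathcal P_t\big], \tag{13}$$

and if the reversed process satisfies the same bound.

This is only a moment condition. By Jensen's inequality, it holds whenever $v_\pm$ and $d_\pm v_\pm$ have uniformly Gaussian tails. By Itô's formula, it also holds for Markovian solutions whose velocity fields are smooth with bounded gradients.

**Theorem 1.** *Let $X$ be a fractal motion which solves Eq. (5) on $[0,T]$. The following are equivalent.*

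- *(a) $X$ is Markovian, i.e., its velocities are fields.*
- *(b) $X$ solves Eq. (5) on every window $[s,T]$, $0<s<T$.*
- *(c) The fields $\rho$, $V$, $U$ satisfy the Madelung equation.*

*If $X$ is tame, each of the following also implies (a).*

- *(d) $X$ solves Eq. (5) on one window $[s,T]$, $0<s<T$.*
- *(e) There is a continuous matrix field $Z$, with $Z(X_T)$ invertible almost surely, such that as $t\to T$*

$$\big\|v_-(T)-v_-(t)-Z(X_t)(X_T-X_t)\big\|=o\big(\sqrt{T-t}\big). \tag{14}$$

Condition (e) involves no second window. It says that, at the final time, the backward velocity fluctuates in every direction, as the position does. It does not presuppose any absence of memory. For instance, if $v_-(t)=b(t,X_t,X_T)$ with $b(t,x,z)$ smooth and of bounded derivatives, then $Z(x)=(\nabla_xb)(T,x,z)|_{z=x}$.

*Proof of the equivalence of (a), (b) and (c).* Eq. (12) shows that (b) implies (a). If (c) holds, Eq. (9) gives $\operatorname{div}(\rho\Pi)=0$. Then $\mathbb E\operatorname{tr}\Pi=0$ by Eq. (10), and (a) follows from Lemma 2.

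Conversely, assume (a). Then $\Pi=0$, which gives (c), and $v_+^s=v_+$. For almost every $t$, $d_+v_\pm(t)$ is the limit of $\mathbb E[v_\pm(t+h)-v_\pm(t)\mid\mathcal P_t]/h$, which is a function of $X_t$. So Eq. (4) remains true when the past is shortened, and (b) holds. ∎

The implications from (b) and (c) to (a) use only the real part of Eq. (5). In particular, *a fractal motion which obeys Nelson's law, and has the density and current of a Schrödinger wave in the same potential, is Markovian with drift $V+U$.* Memory cannot be added to Nelson's diffusion while these data are kept.

The remaining implications require two lemmas.

**Lemma 3.** *For a tame solution, the four second derivatives are functions of $X_t$ for almost every $t$.*

*Proof.* By Eq. (13) and Jensen's inequality, $\exp\big((4\mathcal D)^{-1}\int|y_+|^2dr\big)$ is integrable when the integral runs over an interval of length at most $4\mathcal D\varepsilon$. The piecewise Novikov criterion (Karatzas and Shreve, 1991, Corollary 3.5.14) therefore applies. It gives a probability $\mathbb Q$, equivalent to $\mathbb P$, under which

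$$dX_t=\bar v_+(t,X_t)\,dt+\sqrt{2\mathcal D}\,d\widetilde W_t,\qquad \int_0^T|\bar v_+(t,X_t)|^2dt<\infty\ \text{ a.s.}$$

Weak solutions with this integrability are determined in law by their initial law (ibid., Proposition 5.3.10). Weight $\mathbb Q$ by a bounded $\mathcal P_t$-measurable density $A$, and then by $\mathbb E_{\mathbb Q}[A\mid X_t]$ instead. This gives two such solutions on $[t,T]$ with the same initial law, hence with the same law. So $X$ is Markovian under $\mathbb Q$.

Now suppose that a $\mathcal P_t$-measurable variable and an $\mathcal F_t$-measurable variable add up to a function of $X_t$. Under $\mathbb Q$ and given $X_t$, they are independent and have a constant sum, so each is constant. Each is therefore a function of $X_t$, also under $\mathbb P$. Apply this to the two relations of Eq. (6). ∎

We next recall a standard inequality. For probability laws $\mu,\nu$ with relative entropy $H(\mu|\nu)$, and a vector function $\Xi$,

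$$|\mu(\Xi)-\nu(\Xi)|^2\le2\big(\mu(|\Xi|^2)+\nu(|\Xi|^2)\big)\,H(\mu|\nu). \tag{15}$$

It follows by writing $\mu-\nu=(\sqrt\mu-\sqrt\nu)(\sqrt\mu+\sqrt\nu)$ and using the Cauchy–Schwarz inequality, together with $\int(\sqrt\mu-\sqrt\nu)^2\le H(\mu|\nu)$.

**Lemma 4.** *Let $X$ be a tame solution and $0<u\le T$. If $v_+(u)$ is a function of $X_{[t,u]}$ for every $t<u$, then $y_+(t)=0$ for all $t<u$.*

*Proof.* Fix $t<u$ and put

$$\Xi=v_+(u)-\int_t^ud_+v_+\,dr-\bar v_+(t,X_t)=y_+(t)+M_u-M_t .$$

By the hypothesis and Lemma 3, $\Xi$ is a function of $X_{[t,u]}$. The second expression for $\Xi$ shows that

$$\mathbb E[\Xi\mid\mathcal P_t]=y_+(t),\qquad \mathbb E[\Xi\mid X_t]=0,\qquad \mathbb E[|\Xi|^2\mid\mathcal P_t]\le w(t).$$

Apply Eq. (15) to the laws of $X_{[t,u]}$ given $\mathcal P_t$ and given $X_t$. Their relative entropy $H$ has mean $I(t,u)$. With $\hat w=w(t)+\mathbb E[w(t)\mid X_t]$, we obtain

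$$|y_+(t)|^2\le2\hat wH .$$

We also have $|y_+(t)|^2\le\hat w$, and $\mathbb Ee^{\varepsilon\hat w/2}$ is bounded uniformly in $t$ by Eq. (13). Use the first bound where $\hat w\le K$ and the second elsewhere. With Eq. (11), this gives for every $K>0$

$$\|y_+(t)\|^2\le2K\,I(t,u)+\mathbb E[\hat w;\hat w>K]\le\frac K{2\mathcal D}\int_t^u\|y_+\|^2dr+Ce^{-\varepsilon K/4},$$

where $C$ is independent of $K$ and $t$. Gronwall's inequality yields

$$\|y_+(t)\|^2\le C\exp\Big[K\Big(\frac{u-t}{2\mathcal D}-\frac\varepsilon4\Big)\Big].$$

Letting $K\to\infty$ shows that $y_+(t)=0$ when $u-t\le\mathcal D\varepsilon/4$. The hypothesis then holds at the time $u-\mathcal D\varepsilon/4$, and finitely many repetitions reach time 0. ∎

*Proof that (d) implies (a).* Eq. (12) gives $I(s,T)=0$. By Lemma 2 and its time reversal, $y_+(s)=y_-(s)=0$. By Lemma 4 and its time reversal, $y_+=0$ on $[0,s]$ and $y_-=0$ on $[s,T]$. Eq. (11) and its time reversal then show that $X_{[0,s]}$ and $X_{[s,T]}$ are both Markovian. These two pieces are independent given $X_s$, so $X$ is Markovian. ∎

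*Proof that (e) implies (a).* Put $h=T-t$, and define $R$ by

$$v_-(T)-v_-(t)-\int_t^Td_+v_-\,dr=Z(X_t)(X_T-X_t)+R . \tag{16}$$

By Lemma 3, $R$ is $\mathcal F_t$-measurable. By Eq. (14) and the square integrability of $d_+v_-$, we have $\|R\|=o(\sqrt h)$.

Fix $K>0$. Let $A$ be a $\mathcal P_t$-measurable vector with $|A|\le1$, which vanishes where $|Z(X_t)|>K$. Set $\tilde A=A-\mathbb E[A\mid X_t]$. Apply Eq. (15) to the laws of $X_{[0,t]}$ given $\mathcal F_t$ and given $X_t$. With Eq. (11), this gives

$$\|\mathbb E[\tilde A\mid\mathcal F_t]\|^2\le4I(t,T)=O(h).$$

Consequently $\mathbb E[\tilde A\cdot R]=o(h)$, uniformly in $A$.

By Eq. (4), the left side of Eq. (16) is orthogonal to $\tilde A$. By Eq. (2) and the continuity of $v_+$, we have $\mathbb E[X_T-X_t\mid\mathcal P_t]=hv_+(t)+o(h)$ in $L^2$. Taking the product of Eq. (16) with $\tilde A$ and dividing by $h$, we find

$$\mathbb E[A\cdot Z(X_t)\,y_+(t)]=\mathbb E[\tilde A\cdot Z(X_t)\,v_+(t)]\longrightarrow0,$$

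uniformly in $A$. Choosing $A$ in the direction of $Z(X_t)y_+(t)$ gives

$$\mathbb E\big[\,|Z(X_t)y_+(t)|\,;\,|Z(X_t)|\le K\big]\longrightarrow0 .$$

Now $K$ is arbitrary, and $Z(X_t)$ converges almost surely to an invertible matrix. Hence $y_+(t)\to0$ in probability. The variables $|v_+(t)|^2$ are uniformly integrable by $L^2$-continuity, and so are their conditional expectations. The convergence therefore holds in $L^2$.

It follows that $v_+(T)=\lim_{r\to T}\bar v_+(r,X_r)$, which is a function of $X_{[t,T]}$ for every $t<T$. Lemma 4 with $u=T$ gives (a). ∎

### 2.4 A geodesic with memory

Eq. (5) on a single window is not sufficient in general.

**Theorem 2.** *Let $n=1$ and $0<\lambda<2$. Let $X_0$ be a centred Gaussian variable, independent of $W$, of variance $q_0=2\mathcal DT/[\lambda(2-\lambda)]$. Then*

$$X_t=(1-\lambda t/T)\,X_0+\sqrt{2\mathcal D}\,W_t \tag{17}$$

*is a tame solution of $\hat d\mathcal V/dt=0$ on $[0,T]$, with a smooth positive density. It is not Markovian. Its density is not $|\psi|^2$ for any finite-energy solution of Eq. (1) with $\Phi=0$.*

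*Proof.* We have $v_+=-\lambda X_0/T$. The variance of $X_T$ is $(1-\lambda)^2q_0+2\mathcal DT=q_0$, so the Gaussian pair $(X_0,X_T)$ is exchangeable. Given this pair, the path is a Brownian bridge. The law of $X$ is thus invariant under time reversal, and $v_-=\lambda X_T/T$.

Both velocities are constant in time, so all four second derivatives vanish. The solution is tame because the velocities are Gaussian. It is not Markovian because $X_0$ is not a function of $X_t$ for $t>0$.

The variance of $X_t$ is $q=q_0[1-\lambda^2\tau(1-\tau)]$, where $\tau=t/T$. It satisfies

$$\tfrac12q\ddot q-\tfrac14\dot q^2=\mathcal D^2\,\frac{2+\lambda}{2-\lambda}. \tag{18}$$

For a wave function with this density, the continuity equation and the finiteness of $\int\rho V^2dx$ force $V=x\dot q/2q$. The free Madelung equation then reduces to $\frac12q\ddot q-\frac14\dot q^2=\mathcal D^2$, which contradicts Eq. (18). ∎

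Here Eq. (14) holds with $Z=0$. So the invertibility in (e) cannot be dropped, and two windows in (d) is the least possible number. Independent copies give examples in every dimension.

### 2.5 Newton–Schrödinger equation

**Theorem 3.** *Let $X$ be a fractal motion which solves Eq. (5). Assume that it satisfies (b), or that it is tame and satisfies (d) or (e). Assume also that, on $(0,T)\times\mathbb R^n$, the force $F$ is smooth and $\rho$ is a smooth positive density. Then $F=-\nabla\Phi/m$ for a real potential $\Phi$, and there is a smooth solution $\psi$ of Eq. (1) such that*

$$\rho=|\psi|^2,\qquad \mathcal V(t)=-2i\mathcal D\,\frac{\nabla\psi}{\psi}(t,X_t).$$

*Proof.* By Theorem 1, $v_\pm=(V\pm U)(t,X_t)$ and the Madelung equation holds. The velocities are now adapted to both the past and the future. We may therefore apply Eq. (7) to the pairs $(v_+,\varphi)$ and $(\varphi,v_-)$. Subtracting the results and using $d_+v_+=d_-v_-$, we obtain

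$$\partial_t(\rho U_i)+\partial_k\big[\rho(U_iV_k-V_iU_k)\big]+\mathcal D\Delta(\rho V_i)=0,$$

with summation over repeated indices. Substituting Eq. (8) gives

$$\partial_k(\rho\,G_{ik})=0,\qquad G_{ik}=\partial_iV_k-\partial_kV_i . \tag{19}$$

This is a weak form of the identity of Darses and Nourdin (2007). We exploit it by an energy estimate, which needs no bound on the derivatives of the drift.

Since $\rho V$ is weakly continuous in time, Eqs. (8) and (19) hold at every $t\in(0,T)$. Together they give the elliptic system

$$\Delta V_i=-\partial_i(\partial_t\ln\rho+V\cdot\nabla\ln\rho)+G_{ik}\,\partial_k\ln\rho .$$

Also $\int\rho|V|^2dx$ is bounded in $t$. By interior elliptic estimates, $V$ is smooth in $x$, and its spatial derivatives are locally bounded in $(t,x)$. The Madelung equation expresses $\partial_t(\rho V)$ through these derivatives. By iteration, $V$ is smooth in $(t,x)$.

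Multiply Eq. (19) by $\chi^2V_i$, where $\chi$ is a cutoff, and integrate. Since $G_{ik}\partial_kV_i=-\frac12|G|^2$, the Cauchy–Schwarz inequality gives

$$\int\rho\chi^2|G|^2dx\le16\,\sup|\nabla\chi|^2\int\rho|V|^2dx .$$

Replacing $\chi$ by $\chi(x/R)$ and letting $R\to\infty$ shows that $G=0$. Hence $V=\nabla S$ for a smooth function $S$.

Set $\psi=\sqrt\rho\,e^{iS/2\mathcal D}$. Then $V-iU=-2i\mathcal D\nabla\psi/\psi$. Define $\Phi$ by Eq. (1). Its imaginary part is proportional to $\partial_t\rho+\operatorname{div}(\rho V)$, so it vanishes. Its real part is given by

$$\frac\Phi m=2\mathcal D^2\frac{\Delta\sqrt\rho}{\sqrt\rho}-\partial_tS-\frac12|\nabla S|^2 .$$

Finally, Eq. (8) gives

$$\operatorname{div}(\rho\,U\otimes U)-\mathcal D\Delta(\rho U)=-2\mathcal D^2\rho\,\nabla\frac{\Delta\sqrt\rho}{\sqrt\rho}.$$

The Madelung equation, divided by $\rho$, therefore reads $F=-\nabla\Phi/m$. ∎

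If the potential is prescribed, it differs from this $\Phi$ by a function of time, which is absorbed into the phase of $\psi$.

## 3. Conclusion

We have shown that the velocity field of scale relativity can be derived from the equation of dynamics. A solution is Markovian exactly when the equation holds for every starting time of the observation. For tame solutions, two starting times suffice, and one suffices if the final fluctuation of the velocity is nondegenerate. For smooth positive densities, the gradient form of the velocity and the generalized Schrödinger equation follow. The geodesic of Eq. (17) shows that they do not follow from the equation on a single window alone.

We have kept $\mathcal D$ constant, and we have not classified the degenerate solutions. Theorem 3 excludes nodes, around which the quantization of circulation is a separate problem (Wallstrom, 1994; Khesin and Modin, 2026).
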